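\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lo}{{\rm lo}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Op}{Op}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\title[The periodic MMT equation]{Unconditional well-posedness for the periodic MMT equation up to the order of the dispersion}
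\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Majda--McLaughlin--Tabak (MMT) equation on the torus, with dispersion of order $1<\alpha\le2$ and $2\beta$ derivatives on the cubic term. Panthee, Patterson and Wang proved unconditional local well-posedness in $H^s$ for $\beta\le\alpha/4$ under three lower bounds on $s$. We show that $s>1/2$ alone suffices in that range. We also extend well-posedness to every $\beta<\alpha/2$, and to $\beta=\alpha/2$ in the defocusing case, for $s>2\beta+1/2$. For the focusing equation this range of $\beta$ is optimal. As an application we enlarge the range of global well-posedness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP)
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+D^\alpha u=\nu D^{2\beta}(|u|^2u),\\
u(x,0)=u_0(x),
\end{cases}\qquad x\in\T,\ t\in\R,
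\end{equation}
where $D=|\partial_x|$, $1<\alpha\le2$, $\beta\ge0$, and $\nu=1$ (focusing) or $\nu=-1$ (defocusing). It arises from the Majda--McLaughlin--Tabak model of wave turbulence \cite{MMT},
\begin{equation}\label{mmt}
i\partial_t\psi+D^\alpha\psi=\nu D^\beta(|D^\beta\psi|^2D^\beta\psi),
\end{equation}
by setting $u=D^\beta\psi$. For $\beta>0$ both equations preserve the mean, and \eqref{mmt} in $H^{s+\beta}$ is equivalent to \eqref{eq} for mean-zero data in $H^s$.

On the line, Panthee, Patterson and Wang \cite{PPW1} solved \eqref{eq} by contraction for $0\le\beta<\frac{\alpha-1}2$ and $s\ge\beta+\frac{2-\alpha}4$. On the torus they showed \cite{PPW2} that the flow map is not $C^3$ when $\beta>0$, and they proved unconditional local well-posedness for
\begin{equation}\label{old}
0\le\beta\le\frac\alpha4,\qquad s>\frac12,\qquad s\ge\frac32\beta+\frac{2-\alpha}4,\qquad s\ge\beta+1-\frac\alpha2.
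\end{equation}
To our knowledge this is the best available result for $\beta>0$. The energy inequality of L\"u \cite{Lu}, proved in $H^q$ for integers $q\ge10$, assumes $\beta<\alpha/4$. For $\beta=0$, rougher data are treated in \cite{CHKL,Kis}. Related high-regularity results are \cite{KKO}, for dispersion of order greater than two, and \cite{FI}, for quasilinear Hamiltonian Schr\"odinger equations with local nonlinearities.

We use the notions of solution and well-posedness of \cite{PPW2}.

\begin{defn}
Let $s>\frac12$. A \emph{solution} on $[0,T]$ is a function $u\in L^\infty([0,T];H^s(\T))$ which satisfies \eqref{eq}, including the initial condition, in the sense of distributions.
\end{defn}

\begin{defn}
The IVP \eqref{eq} is \emph{unconditionally locally well-posed} in $H^s(\T)$ if solutions are unique in $L^\infty([0,T];H^s)$ and, for every $R>0$, there is $T(R)>0$ such that each datum with $\|u_0\|_{H^s}\le R$ has a solution in $C([0,T(R)];H^s)$, depending continuously on $u_0$ in that space.
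\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $1<\alpha\le2$. The IVP \eqref{eq} is unconditionally locally well-posed in $H^s(\T)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $0\le\beta\le\alpha/4$, $\nu=\pm1$ and $s>\frac12$;
\item[(ii)] $\alpha/4<\beta<\alpha/2$, $\nu=\pm1$ and $s>2\beta+\frac12$;
\item[(iii)] $\beta=\alpha/2$, $\nu=-1$ and $s>\alpha+\frac12$.
\end{enumerate}
\end{thm}

For the focusing equation, no amount of regularity allows a larger $\beta$.

\begin{thm}\label{ill}
Let $1<\alpha\le2$, $\nu=1$, $\beta\ge\alpha/2$ and $s>\max\{\frac12,\beta-\frac\alpha2\}$. Then \eqref{eq} is not unconditionally locally well-posed in $H^s(\T)$, even for mean-zero data.
\end{thm}

\begin{rem}
Part (i) removes the last two conditions in \eqref{old}. This lowers the threshold whenever $\beta>\min\{\frac\alpha6,\frac{\alpha-1}2\}$. For example, for $i\partial_tu-\partial_x^2u=\pm D(|u|^2u)$ the condition $s\ge\frac34$ becomes $s>\frac12$. At $\beta=\alpha/4$, the index $\frac12$ equals the exponent $\beta+\frac{2-\alpha}4$ of the theory on the line. Parts (ii) and (iii) double the range of $\beta$. We do not claim that the conditions on $s$ are optimal, and we leave open the defocusing case $\beta>\alpha/2$.
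\end{rem}

\begin{rem}
In \cite{PPW2}, following \cite{KTz,MT}, Strichartz estimates at frequency $N$ are applied on time intervals of length $N^{-2\beta}$, which costs derivatives. The main step for (i) is to show that the linear flow with the potential $|u|^2D^{2\beta}$ included obeys the $L^4$ estimate of the free flow on unit time intervals, up to $N^{0+}$. We remove the high frequencies of the potential by unitary conjugations and the low ones by a gauge transform. Gauge transforms of this kind go back to Tao \cite{Tao2} and, in frequency-dependent form, to Herr, Ionescu, Kenig and Koch \cite{HIKK}. The a priori bound in (i) uses a quartic correction of the energy, which appears at high regularity in \cite{Lu}. For (ii) and (iii) we use the Hamiltonian of the difference equation, energies built from time derivatives as in Planchon, Tzvetkov and Visciglia \cite{PTV}, and a frequency envelope version of the Bona--Smith argument \cite{BS,Tao2}.
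\end{rem}

Smooth solutions conserve
\[
H(u)=\int_\T\Big(|D^{\frac\alpha2-\beta}u|^2-\frac\nu2|u|^4\Big)dx,\qquad
\mathcal M(u)=|\hat u(0)|^2+\sum_{k\ne0}|k|^{-2\beta}|\hat u(k)|^2.
\]
In \cite{PPW2} these give global well-posedness at the single index $s_E=\frac\alpha2-\beta$, with the extra assumption $\beta\le\frac{3\alpha-2}{10}$ when $\nu=-1$. We can drop both restrictions.

\begin{thm}\label{global}
Let $1<\alpha\le2$. Suppose that $\nu=-1$ and $0\le\beta<\frac{\alpha-1}2$, or that $\nu=1$ and $0\le\beta<\frac{\alpha-1}4$. Then \eqref{eq} is unconditionally globally well-posed in $H^s(\T)$ for every $s\ge s_E$.
\end{thm}

\begin{proof}
Here $s_E>\frac12$ and $\beta\le\alpha/4$. The Galerkin solutions \eqref{gal} conserve $H$ and $\mathcal M$. As in \cite{PPW2}, these control the $H^{s_E}$ norm: directly if $\nu=-1$, and through
\[
\|u\|_{L^4}^4\les\|u\|_{H^{-\beta}}^{4-4\vartheta}\|u\|_{H^{s_E}}^{4\vartheta},\qquad\vartheta=\frac{4\beta+1}{2\alpha}<\frac12,
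\]
if $\nu=1$. Hence Proposition \ref{apr1} applies on every interval $[0,T]$, and so does the compactness argument of Section \ref{sec7}. The symmetry $u(t)\mapsto\bar u(-t)$ gives negative times.
\end{proof}

Returning to $\psi$, we obtain the following.

\begin{cor}
Theorems \ref{main}, \ref{ill} and \ref{global} hold for the MMT model \eqref{mmt} with $H^{s+\beta}$ in place of $H^s$. In particular, the defocusing model is unconditionally globally well-posed in $H^r(\T)$ for all $r\ge\alpha/2$ and $0\le\beta<\frac{\alpha-1}2$.
\end{cor}

\noindent{\bf Organisation of the paper:} Section \ref{sec2} fixes notation, and Section \ref{sec3} proves Theorem \ref{ill}. Section \ref{sec4} contains the Strichartz estimates. Solutions are estimated in Section \ref{sec5} and their differences in Section \ref{sec6}. Theorem \ref{main} is proved in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

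We give $\T=\R/2\pi\Z$ its normalised measure and write $\|\cdot\|$ for the norm of $L^2(\T)$ and for the operator norm on it. Set
\[
\omega(\xi)=|\xi|^\alpha,\qquad\cL=i\partial_t+D^\alpha,\qquad\|f\|_\A=\sum_k|\hat f(k)|,
\]
so that $\|f\|_\A\les\|f\|_{H^s}$ for $s>\frac12$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. A bound containing $N^{\gamma+}$ holds with $C_\varepsilon N^{\gamma+\varepsilon}$ for every $\varepsilon>0$.

Let $\varphi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$, the operator $P_{\le N}$ has symbol $\varphi(k/N)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We write $\Pi_K$ for the sharp projection onto $|k|\le K$. Let $\cK_\Lambda(y)=\Lambda\langle\Lambda y\rangle^{-2}$ for $y\in\R$. If a symbol is supported in an interval of length $O(\Lambda)$ and has $n$-th derivative $O(\Lambda^{-n})$ for $n\le2$, then its action on $f$ is $O(\cK_\Lambda*|f|)$ pointwise.

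For $\ell\ge1$ let $\Sq_\ell f=(\sum_n|f_n|^2)^{1/2}$, where $f_n$ is the part of $f$ with spectrum in $[n\ell,(n+1)\ell)$. If $f$ has spectrum in $|k|\le2L$, with $L\ge1$, then
\begin{equation}\label{sq}
\|\Sq_\ell f\|_{L^\infty}\les\min(\ell,L)^{1/2}\|f\|.
\end{equation}

When $2\beta\le\alpha$, every solution satisfies $\partial_tu\in L^\infty H^{s-\alpha}$. The difference $w=u-v$ of two solutions satisfies
\begin{equation}\label{diff}
\cL w=\nu D^{2\beta}(aw+b\bar w),\qquad a=|u|^2+|v|^2,\quad b=uv.
\end{equation}

\begin{lem}[{\cite[Corollary 3.16]{Tao1}}]\label{mult}
If $s_1+s_2\ge0$, $s_3\le\min(s_1,s_2)$ and $s_3<s_1+s_2-\frac12$, then $\|fg\|_{H^{s_3}}\les\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}$.
\end{lem}

For a time interval $J$ put $\|f\|_J=|J|^{-1}\int_J\|f\|\,dt+\int_J\|\cL f\|\,dt$.

\begin{lem}\label{bil}
Let $f,g$ have spectra in intervals $I,I'$ such that $|\omega'(\xi)-\omega'(\xi')|\ge\delta>0$ on $I\times I'$. Then
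\[
\|fg\|_{L^2(J\times\T)}\les(|J|+\delta^{-1})^{1/2}\|f\|_J\|g\|_J.
\]
\end{lem}

\begin{proof}
For fixed $n$, the numbers $\omega(k)+\omega(n-k)$ with $k\in\Z\cap I\cap(n-I')$ are $\delta$-separated. For $\delta$-separated real $\tau_k$ one has $\int_J|\sum c_ke^{i\tau_kt}|^2dt\les(|J|+\delta^{-1})\sum|c_k|^2$; see \cite{MV}. Plancherel's theorem now gives the claim for free solutions. In general, apply Duhamel's formula to each factor, starting from a time in $J$ where its $L^2$ norm is smallest.
\end{proof}

\section{Failure of continuity of the flow map}\label{sec3}

\begin{proof}[Proof of Theorem \ref{ill}]
Assume well-posedness for mean-zero data. For a large integer $N$ put
\[
A=2^{-1/2}N^{\frac\alpha2-\beta},\qquad\varepsilon_N=N^{-s}/A.
\]
Thus $\varepsilon_N$ is a constant times a negative power of $N$. The plane wave $Ae^{i(x+\tau t)}$, with $\tau=1-A^2$, is a solution. We perturb it by taking
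\[
u_0=e^{ix}\big(A+y_1^0e^{iNx}+\overline{y_2^0}e^{-iNx}\big),\qquad|y^0|=N^{-s}\varepsilon_N^{1/2},
\]
where the direction of $y^0\in\mathbb C^2$ is chosen below. These data converge in $H^s$, to $0$ if $\beta>\alpha/2$ and to $2^{-1/2}e^{ix}$ if $\beta=\alpha/2$. Hence the solutions are bounded in $C([0,T];H^s)$ for a fixed $T>0$.

Write $u=e^{i(x+\tau t)}(A+w)$. By uniqueness, $w$ has period $2\pi/N$, so $\|w-\hat w(0)\|_{L^\infty}\les N^{-s}$. The equation gives $|\partial_t\hat w(0)|\les\|w\|_{L^\infty}$, and Gronwall's lemma yields $\|w\|_{L^\infty}\les N^{-s}\ll A$. For $k=\pm N$ we therefore have
\[
i\partial_t\hat w(k)+(|k+1|^\alpha-\tau)\hat w(k)=|k+1|^{2\beta}\Big[A^2\big(2\hat w(k)+\overline{\hat w(-k)}\big)+O(AN^{-2s})\Big].
\]
In terms of $y=(\hat w(N),\overline{\hat w(-N)})$ this reads
\[
\partial_ty=N^\alpha\big(B_Ny+O(N^{-s}\varepsilon_N)\big),\qquad B_N\to\frac12\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
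\]
The limit has eigenvalues $\pm\frac12$. So for large $N$ the constant matrix $B_N$ has an eigenvalue with real part at least $\frac14$, whose spectral projection is uniformly bounded. Take $y^0$ in the corresponding eigenspace. Projecting the equation and integrating it backwards from $T$, we get
\[
N^{-s}\varepsilon_N^{1/2}\les e^{-N^\alpha T/4}N^{-s}+N^{-s}\varepsilon_N,
\]
which is false for large $N$.
\end{proof}

\section{Resonance relation and Strichartz estimates}\label{sec4}

On $\Gamma=\{k\in\Z^4:k_1-k_2+k_3-k_4=0\}$ put
\[
\Omega=\omega(k_1)-\omega(k_2)+\omega(k_3)-\omega(k_4),\qquad k_*=\max_n|k_n|.
\]
This is a second difference of $\omega$, and $\omega''\ges k_*^{\alpha-2}$ on $[-k_*,k_*]$. Hence, as in \cite{PPW2},
\begin{equation}\label{res}
|\Omega|\ges|k_1-k_2|\,|k_2-k_3|\,k_*^{\alpha-2}.
\end{equation}
Let $\cI_m(f_1,\dots,f_4)=\sum_\Gamma m\,\hat f_1(k_1)\overline{\hat f_2(k_2)}\hat f_3(k_3)\overline{\hat f_4(k_4)}$. If $\Omega\ne0$ on the support of $m$, then
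\begin{equation}\label{nf}
\frac d{dt}\cI_{m/\Omega}=i\cI_m+i\sum_{n=1}^4(-1)^n\cI_{m/\Omega}(\dots,\cL f_n,\dots).
\end{equation}

\begin{lem}\label{ibp}
Suppose that $|\Omega|\ges\Omega_0$ on the support of $m$, where $0<\Omega_0\les M^\alpha$. Suppose also that $\sum_\Gamma|m|\prod|\hat f_n(k_n)|\les X$ at almost every time, and that the same holds when any one $f_n$ is replaced by $M^{-\alpha/2}\cL f_n$. Then, for $|J|\le1$,
\[
\Big|\int_J\cI_m\,dt\Big|\les|J|^{1/2}XM^{\alpha/2}\Omega_0^{-1}.
\]
\end{lem}

\begin{proof}
The trivial bound and \eqref{nf} give $\min(|J|X,X\Omega_0^{-1})+|J|XM^{\alpha/2}\Omega_0^{-1}$. The minimum is at most $|J|^{1/2}X\Omega_0^{-1/2}$.
\end{proof}

For the rest of this section, $0<\beta\le\alpha/4$ and $s=\frac12+\kappa$ with $\kappa>0$. We fix solutions $u,v$ on $[0,T]$, $T\le1$, with $L^\infty H^s$ norms at most $R$. Implicit constants may depend on $R$ but not on $T$. For a large dyadic $N$ put
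\begin{equation}\label{scales}
d=1-\frac\alpha2\in\Big[0,\frac12\Big),\quad\lambda=N^d,\quad c=N^{\alpha-1}=N^{1-2d},
\end{equation}
so that $N^{2\beta}\le N^{\alpha/2}=N^{1-d}=c\lambda$. Fix a small dyadic constant $\eta=\eta(\alpha)$. Then the group velocities at frequencies $O(\eta N)$ are much smaller than those at frequencies $|\xi|\ge N/100$. Set
\[
u_\lo=P_{\le\eta N}u,\qquad v_\lo=P_{\le\eta N}v,\qquad V=\nu(|u_\lo|^2+|v_\lo|^2).
\]
Let $p(\xi)=|\xi|^{2\beta}\chi(\xi/N)$, where $\chi$ is a smooth real cutoff, equal to $1$ for $\frac18\le|\xi|\le8$ and supported in $\frac1{16}\le|\xi|\le16$.

For a symbol $q(j,\xi)$, let $\Op(q)$ be the operator whose Fourier matrix has entry $q(k-k',\frac{k+k'}2)$ at $(k,k')$. Its norm is at most $\sum_j\sup_\xi|q|$. The commutator $[\cL,\Op(q)]$ has symbol $(i\partial_t+\theta)q$, where
\[
\theta(j,\xi)=\omega(\xi+j/2)-\omega(\xi-j/2).
\]
The operator $W=\Op(\hat V(t,j)p(\xi))$ is self-adjoint on the space $\cH_N$ of functions with spectrum in $N/32\le|k|\le32N$. Let $U(t)$ be the unitary propagator of $\cL z=Wz$ on $\cH_N$, with $U(0)$ the identity.

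\begin{prop}\label{str}
Let $z=U(t)\phi$ with $\phi\in\cH_N$ and $\|\phi\|=1$. Then
\begin{equation}\label{L4}
\|z\|_{L^4([0,T]\times\T)}\les N^{0+}\lambda^{1/4}.
\end{equation}
Moreover, let $1\le L\le\eta N$, and let $f$ have spectrum in $|k|\le2L$ and satisfy $\|f(t)\|+L^{-\alpha/2}\|\cL f(t)\|\les1$. Then, for all $\ell\ge1$,
\begin{equation}\label{tr}
\|z\,\Sq_\ell f\|_{L^2([0,T]\times\T)}\les N^{0+}L^{d/2}(1+\ell/\lambda)^{1/2}.
\end{equation}
\end{prop}

The proof needs two lemmas. For $\vec n\in\Z^4$ put
\begin{gather*}
j(\vec n)=n_1-n_2+n_3-n_4,\qquad\mu=\max_i\langle n_i\rangle,\qquad\Theta=c\mu^d,\\
\Psi(\vec n,\xi)=\theta(j(\vec n),\xi)-\omega(n_1)+\omega(n_2)-\omega(n_3)+\omega(n_4).
\end{gather*}

\begin{lem}\label{count}
Uniformly in $y\in\R$, the symbol
\[
\mathbf 1_{\{N/16\le|\xi+y|\le16N\}}\sum_{j(\vec n)=j,\ \mu\le\eta N}\frac{\mu^{1-d}\,\Theta}{|\Psi(\vec n,\xi+y)|+\Theta}\prod_{i=1}^4|\hat f_i(n_i)|
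\]
defines an operator of norm $\les\prod\|f_i\|_{H^s}$.
\end{lem}

\begin{proof}
The parameter $y$ only translates $k$ and $k'$, so we take $y=0$. If the second largest $\langle n_i\rangle$ is at most $\mu/10$, then $|j|\ges\mu$ and $|\Psi|\ges\mu c$. The fraction is then $O(1)$, and we bound each $f_i$ in $\A$.

Otherwise, restrict to $\mu\sim M$ with $M$ dyadic. Two of the frequencies, say $n_a$ and $n_b$, have size $M$. Freeze the other two, which we sum using the $\A$ norms. Let $\varpi=\Theta/(|\Psi|+\Theta)$. For test sequences $x,x'\in\ell^2$, Cauchy--Schwarz gives
\[
\sum\varpi|\hat f_a(n_a)\hat f_b(n_b)x_kx'_{k'}|\le\Big(\sum\varpi|\hat f_a(n_a)x'_{k'}|^2\Big)^{1/2}\Big(\sum\varpi|\hat f_b(n_b)x_k|^2\Big)^{1/2}.
\]
With $k'$ and $n_a$ fixed, $\Psi$ is a monotone function of $n_b$, with derivative of modulus $|\omega'(k)-\omega'(n_b)|\sim c$. Hence $\sum_{n_b}\varpi\les M^d\log(2+M)$. The second factor is treated in the same way, with $k$ and $n_b$ fixed. The total contribution is $\les M^{1-2s}\log(2+M)\prod\|f_i\|_{H^s}$, which is summable in $M$.
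\end{proof}

Let $W_{\le\ell}$ be the part of $W$ with $|j|\le\ell$, and put $W_\ell=W_{\le\ell}-W_{\le\ell/2}$. Note that $W=W_{\le4\eta N}$.

\begin{lem}\label{hom}
Let $1\le\ell\le4\eta N$ be dyadic.

{\rm(a)} There are skew-adjoint operators $A'_\ell(t),A''_\ell(t)$ on $\cH_N$ such that $A_\ell=A'_\ell+A''_\ell$ satisfies $[\cL,A_\ell]=-W_\ell+E_\ell$, where
\begin{gather*}
|A'_\ell g|\les\frac\lambda\ell\,\cK_N*|g|,\qquad\|A''_\ell\|\les\frac\lambda\ell\,\frac1{c\ell^d},\qquad\|E_\ell\|\les1+\frac\lambda\ell,\\
\|[A_\ell,W_{\le\ell'}]\|\les1\quad\text{for all }\ell'\le\ell.
\end{gather*}

{\rm(b)} If $\ell\le\lambda$ and $N/64\le|\xi_0|\le64N$, there are $q(t,j)$ and $e(t,j)$, defined for $\ell/2<|j|\le\ell$, with
\[
(i\partial_t+j\omega'(\xi_0))q=-p(\xi_0)\hat V+e,\qquad\sum_j(|q|+|e|)\les\lambda/\ell.
\]
\end{lem}

\begin{proof}
By linearity it suffices to treat $V=|u_\lo|^2$. Throughout, $\ell/2<|j|\le\ell$.

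\emph{First correction.} Put
\[
q'(j,\xi)=-p(\xi)\sum_{k_1-k_2=j}\frac{\hat u_\lo(k_1)\overline{\hat u_\lo(k_2)}}{\theta(j,\xi)-\omega(k_1)+\omega(k_2)},\qquad A'_\ell=\Op(q').
\]
The denominator has size $\ell c$, and its $n$-th derivative in $\xi$ is $O(\ell cN^{-n})$. Thus $\sum_j\sup_\xi N^n|\partial_\xi^nq'|\les\lambda/\ell$, which gives the pointwise bound for $A'_\ell$. Exchanging $k_1$ and $k_2$ shows that $A'_\ell$ is skew-adjoint. By the equation for $u$,
\[
(i\partial_t+\theta)q'=-p\hat V-\sum_{j(\vec n)=j}\varrho(\vec n,\xi)\,\mathbf u(\vec n),\qquad\mathbf u(\vec n)=\hat u(n_1)\overline{\hat u(n_2)}\hat u(n_3)\overline{\hat u(n_4)}.
\]
Here $\varrho$ is independent of $t$, is supported where $\xi\in\operatorname{supp}p$, and satisfies
\[
|\varrho|+N|\partial_\xi\varrho|\les\frac\lambda\ell\min(\mu,N)^{1-d}.
\]

\emph{Second correction.} Put
\[
q''(j,\xi)=\sum_{j(\vec n)=j,\ \mu\le\eta N}\frac{\varrho}{\Psi+i\Theta}\,\mathbf u(\vec n).
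\]
Since $\mu\ges\ell$, we have $\Theta\ges\Theta_0:=c\ell^d$. Lemma \ref{count} gives $\|\Op(q'')\|\les\lambda/(\ell\Theta_0)$. Next, $(i\partial_t+\theta)(q'+q'')=-p\hat V+e_1+e_2+e_3$, where
\[
e_1=-\sum_{\mu>\eta N}\varrho\,\mathbf u,\qquad e_2=-\sum_{\mu\le\eta N}\frac{i\Theta\varrho}{\Psi+i\Theta}\,\mathbf u,
\]
and $e_3$ consists of the four sums obtained from $q''$ by replacing one factor $u$ by $\pm\cL u$.

We claim that $\sum_{|j(\vec n)|\le\ell,\ \mu>\eta N}|\mathbf u|\les\ell/N$. If $\ell\sim N$, this follows from $u\in\A$. If $\ell\ll N$, two of the $n_i$ are $\ges N$, so each value of $j$ contributes $O(N^{-2s})$. Therefore $\|\Op(e_1)\|\les1$. Lemma \ref{count} gives $\|\Op(e_2)\|\les\lambda/\ell$. The same bound holds for $e_3$, because $|u|^2u\in H^s$ and $\mu^{2\beta}/\Theta\le\mu^{1-2d}/c\le1$.

\emph{Commutators.} The commutator $[\Op(q),W_{\le\ell'}]$ is the sum over $|j'|\le\ell'$ of $\hat V(j')$ times the operator whose entry at $k-k'=j+j'$, $\xi=\frac{k+k'}2$, is
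\[
q(j,\xi+j'/2)p(\xi-j/2)-q(j,\xi-j'/2)p(\xi+j/2).
\]
Since $|p|+N|p'|\les N/\lambda$, this entry is
\[
\les\frac\ell\lambda|q(j,\xi+j'/2)|+\frac N\lambda\int_{|y|\le\ell/2}|\partial_\xi q(j,\xi+y)|\,dy.
\]
For $q=q'$ the resulting norm is $O(1)$. For $q=q''$ we use $|\partial_\xi\Psi|\les\ell c/N$ and Lemma \ref{count}, and obtain the bound
\[
\frac1{\Theta_0}\Big(1+\frac{\ell c}{\Theta_0}\Big)\le1+\frac{\ell^{1-2d}}c\les1.
\]
Finally, let $A''_\ell$ be the skew-adjoint part of $\Op(q'')$. As $W_\ell$ is self-adjoint, passing to the skew-adjoint part only replaces the error by its self-adjoint part, and all the bounds persist. This proves (a).

For (b), repeat the two corrections with $\theta$ replaced by $j\omega'(\xi_0)$ and $p$ by the constant $p(\xi_0)$. The proof of Lemma \ref{count} applies unchanged, now for all $k,k'\in\Z$, with $\omega'(\xi_0)$ in place of $\omega'(k)$ and $\omega'(k')$. The matrix in that lemma is now a convolution with a nonnegative sequence, so its operator norm equals the sum of that sequence. Thus all the bounds above are bounds on sums over $j$.
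\end{proof}

\begin{proof}[Proof of Proposition \ref{str}]
\emph{Step 1: high frequencies of the potential.} We have
\[
e^{A_\ell}\cL e^{-A_\ell}=\cL+\int_0^1e^{\tau A_\ell}(W_\ell-E_\ell)e^{-\tau A_\ell}\,d\tau.
\]
For $\ell\ge\lambda$, Lemma \ref{hom}(a) therefore gives
\[
e^{A_\ell}(\cL-W_{\le\ell})e^{-A_\ell}=\cL-W_{\le\ell/2}+O(1),
\]
with the error measured in operator norm. Apply these conjugations for all dyadic $\ell\in[\lambda,4\eta N]$, beginning with the largest. Their product $G$ is unitary, and
\[
G(\cL-W)G^{-1}=\cL-W_\flat+O(\log N).
\]
Here $W_\flat$ is built from the remaining part $V_\flat$ of $V$, which has spectrum in $|j|<\lambda$.

Let $G_0$ be the same product formed with the $A'_\ell$. Expanding the exponentials and using $\sum_{\ell\ge\lambda}\lambda/\ell\le2$, we get $|G_0^{-1}g|\le\mathfrak m*|g|$. The measure $\mathfrak m=\sum_nC^n\cK_N^{*n}/n!$ has bounded mass and does not depend on $t$. Also,
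\[
\|G^{-1}-G_0^{-1}\|\le\sum_{\ell\ge\lambda}\|A''_\ell\|\les\frac1{c\lambda^d}=N^{-(1-d)^2}\le N^{-1/4}.
\]
An element of $\cH_N$ of norm $O(N^{-1/4})$ satisfies \eqref{L4} by Bernstein's inequality. It satisfies \eqref{tr} by \eqref{sq}, since $\lambda\le N^{1/2}$. The hypotheses on $f$ are translation invariant, so it suffices to prove both estimates for $Gz$. By Duhamel's formula we may then assume that $\cL z=W_\flat z$, with $z(t)\in\cH_N$ and $\|z(t)\|=1$.

\emph{Step 2: a gauge on each frequency interval.} Fix a small $\varepsilon>0$ and let $N^\varepsilon\lambda\le\Lambda\le\eta N$. Take a smooth partition of unity $\sum_IP_I=1$ at scale $\Lambda$, with $P_I$ supported in $|k-\xi_I|\le\Lambda$ and $\xi_I\in\Lambda\Z$. We consider only those $I$ for which $P_I$ does not vanish on $\cH_N$. Let $\Pi_I^n$ be the sharp projection onto $|k-\xi_I|\le n\Lambda$. Define a real function $\Phi=\Phi_I$ by
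\[
\partial_t\Phi-\omega'(\xi_I)\partial_x\Phi=p(\xi_I)V_\flat,\qquad\Phi|_{t=0}=0.
\]
With $q,e$ from Lemma \ref{hom}(b), we have $(i\partial_t+j\omega'(\xi_I))(\hat\Phi+iq)=ie$. Hence $\sum_{\ell/2<|j|\le\ell}|\hat\Phi(j)|\les\lambda/\ell$. It follows that
\[
\|\partial_x\Phi\|_{L^\infty}\les\lambda\log N,\qquad\|\partial_x^ne^{\pm i\Phi}\|_{L^\infty}\les_n(\lambda\log N)^n.
\]
In particular, the part of $e^{\pm i\Phi}$ at frequencies $|j|\ge\Lambda/2$ is $O(N^{-n})$ in every Sobolev norm, for every $n$.

Let $\omega_I(\xi)=\omega(\xi)-\omega(\xi_I)-\omega'(\xi_I)(\xi-\xi_I)$. A direct computation gives
\[
\cL(e^{i\Phi}z)=e^{i\Phi}\big(W_\flat-p(\xi_I)V_\flat\big)z+[\omega_I(-i\partial_x),e^{i\Phi}]z.
\]
Put $g_I=\Pi_I^2(e^{i\Phi}z)$. After applying $\Pi_I^2$, we may replace $z$ on the right by $\Pi_I^3z$, with an error $O(N^{-10})$. The first term is then $O(\Lambda/\lambda)\|\Pi_I^3z\|$, since $|p'|\les1/\lambda$. In the second term we may cut off $\omega_I$ smoothly to $|\xi-\xi_I|\le4\Lambda$. The kernel of the resulting multiplier has absolute first moment $O(N^{\alpha-2}\Lambda)=O(\Lambda/\lambda^2)$, so the commutator has norm $\les\Lambda\lambda^{-2}\|\partial_x\Phi\|_{L^\infty}$. Altogether,
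\[
\|g_I\|+\frac\lambda\Lambda\|\cL g_I\|\les\log N\,\|\Pi_I^3z\|+N^{-10}.
\]
Also $P_Iz=P_I(e^{-i\Phi}g_I)+O(N^{-10})$. We conclude that
\begin{equation}\label{gauge}
|P_Iz|\les\cK_\Lambda*|g_I|+N^{-10},\qquad\sum_I\|g_I\|_J^2\les\log^2N\quad\text{if }|J|\le\lambda/\Lambda.
\end{equation}

\emph{Step 3: proof of \eqref{L4}.} We estimate $|z|^2$ in $L^2$. Its frequencies $|j|\le10N^\varepsilon\lambda$ contribute $O((N^\varepsilon\lambda)^{1/2})$, because $\||z|^2\|_{L^1_x}=1$. Split the other frequencies into the ranges $10\Lambda<|j|\le20\Lambda$, with $\Lambda=2^nN^\varepsilon\lambda\le\eta N$. For the largest $\Lambda$ we drop the upper bound on $|j|$.

Each range involves only products $P_Iz\,\overline{P_{I'}z}$ with $|\xi_I-\xi_{I'}|\ge8\Lambda$, and each $I$ has $O(1)$ partners $I'$. Lemma \ref{bil} applies to translates of $g_I$ and $g_{I'}$ with $\delta\sim\Lambda/\lambda^2$. By \eqref{gauge}, on an interval $J$ with $|J|\le\lambda/\Lambda$ this range has squared $L^2$ norm $\les(|J|+\lambda^2/\Lambda)\log^4N$. Summing over $O(\Lambda/\lambda)$ intervals gives $\lambda\log^4N$. There are $O(\log N)$ ranges, so \eqref{L4} follows.

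\emph{Step 4: proof of \eqref{tr}.} Subdivide the intervals defining $\Sq_\ell$ into intervals of length at most $\lambda$, and call the corresponding pieces $f_n$. Then $(\Sq_\ell f)^2\les(1+\ell/\lambda)\sum_n|f_n|^2$. Take $\Lambda=N^\varepsilon\lambda$. By almost orthogonality, $\|zf_n\|^2\les\sum_I\|f_nP_Iz\|^2$.

Split $[0,T]$ into $O(N^\varepsilon+L^{1-d})$ intervals $J$ of length at most $\min(N^{-\varepsilon},L^{d-1})$. On each of them $\sum_n\|f_n\|_J^2\les1$. Lemma \ref{bil} with $\delta\sim c$, together with \eqref{gauge}, gives
\[
\sum_n\|zf_n\|^2_{L^2([0,T]\times\T)}\les\Big(1+\frac{N^\varepsilon+L^{1-d}}c\Big)\log^2N\les N^{2\varepsilon}L^d.
\qedhere
\]
\end{proof}

The next lemma transfers these estimates to solutions of forced equations. It is a simple form of the embeddings between the spaces $V^p$ and $U^q$ of Koch and Tataru \cite{KTa}. We write $\Delta_J\zeta$ for the increment of $\zeta$ over an interval $J$.

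\begin{lem}\label{chain}
Let $z(t)\in\cH_N$ satisfy $\|z\|\les1$ and $\|(\cL-W)z\|\les N$. Put $\zeta=U^{-1}z$ and $\mathcal V_q=\sup(\sum_J\|\Delta_J\zeta\|^q)^{1/q}$, where the supremum is over finite families of disjoint subintervals of $[0,T]$. Then $z$ satisfies \eqref{L4} with an extra factor $1+\mathcal V_4$, and \eqref{tr} with an extra factor $1+\mathcal V_2$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into $2^n$ equal intervals. Let $\zeta_n$ be the step function which on each interval takes the value of $\zeta$ at the left endpoint. The steps of $\zeta_{n+1}-\zeta_n$ are increments of $\zeta$ over disjoint intervals. Their $\ell^q$ norm, for $q=2,4$, is $\les\min(\mathcal V_q,2^{-n/2}N)$, since $\|\partial_t\zeta\|\les N$. Apply Proposition \ref{str} to each step, add the $q$-th powers, and then sum over $n$. This costs a factor $\log N$.
\end{proof}

\section{Estimates on solutions}\label{sec5}

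We estimate the solutions of the Galerkin system
\begin{equation}\label{gal}
\cL u=\nu\Pi_KD^{2\beta}(|u|^2u),\qquad u(0)=\phi=\Pi_K\phi.
\end{equation}
They are global, since $\mathcal M$ is conserved. All constants below are independent of $K$.

\begin{prop}\label{apr1}
Let $0\le\beta\le\alpha/4$, $s>\frac12$ and $n\ge1$. Put
\[
m(\xi)=\langle\xi\rangle^{2s}\frac{\xi^2+1}{\xi^2+n^2},\qquad\|f\|_{(n)}^2=\sum_km(k)|\hat f(k)|^2.
\]
If $u$ solves \eqref{gal} and $\|u(t)\|_\A\le R$ on $[0,T]$, then $\|u(t)\|_{(n)}^2\le3e^{C(R)t}\|\phi\|_{(n)}^2$ on $[0,T]$, with $C(R)$ independent of $n$.
\end{prop}

\begin{proof}
Let $h(\xi)=m(\xi)|\xi|^{2\beta}$. Symmetrisation gives
\[
\frac d{dt}\|u\|_{(n)}^2=\frac{i\nu}2\cI_B(u,u,u,u),\qquad B=h(k_1)-h(k_2)+h(k_3)-h(k_4).
\]
We claim that
\[
|B|\les|k_1-k_2|\,|k_2-k_3|\,m(k_*)k_*^{2\beta-2}.
\]
If both differences are at most $k_*/10$, this follows from the bound for $h''$ on $|\xi|\sim k_*$. If neither is, it is trivial. If exactly one is, use $|h(k+1)-h(k)|\les m(k_*)k_*^{2\beta-1}$ on $[-k_*,k_*]$, which holds because $m(\xi)/\langle\xi\rangle$ increases with $|\xi|$.

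By \eqref{res}, $B=0$ where $\Omega=0$, and $|B/\Omega|\les m(k_*)k_*^{2\beta-\alpha}$ elsewhere. Define
\[
E=\|u\|_{(n)}^2-\frac\nu2\cI_{\mathbf 1_{\{k_*>N_0\}}B/\Omega}(u,u,u,u).
\]
The two largest frequencies on $\Gamma$ are comparable, so the correction is $O(N_0^{2\beta-\alpha}R^2\|u\|_{(n)}^2)$. Choose $N_0$ so that it is at most $\frac12\|u\|_{(n)}^2$ in modulus.

By \eqref{nf}, $dE/dt$ consists of the part of $\frac{i\nu}2\cI_B$ with $k_*\le N_0$, and of forms containing one factor $|u|^2u$ whose symbols are $O(m(k_*)k_*^{4\beta-\alpha})$. Since $4\beta\le\alpha$ and $\||u|^2u\|_{(n)}\les R^2\|u\|_{(n)}$, we get $|dE/dt|\le C(R)E$.
\end{proof}

In cases (ii) and (iii) of Theorem \ref{main} we write $\sigma=\frac\alpha2-\beta\in[0,\frac12)$, and $D^0$ is the identity.

\begin{prop}\label{apr2}
Let $\beta,\nu$ be as in {\rm(ii)} or {\rm(iii)}. Let $s_0>2\beta+\frac12$, and let $r=\sigma+n\alpha$ with $n\ge2$ an integer. If $u$ solves \eqref{gal} and $\|u(t)\|_{H^{s_0}}\le R$ on $[0,T]$, $T\le1$, then $\|u(t)\|_{H^r}\les_R1+\|\phi\|_{H^r}$ on $[0,T]$.
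\end{prop}

\begin{proof}
Put $u_j=\partial_t^ju$ and $f_j=\partial_t^j(|u|^2u)$. In a multilinear expression in $u$ and $\bar u$, let $\mu_1\ge\mu_2\ge\cdots$ denote the sizes $\langle k\rangle$ of the input frequencies. By induction,
\begin{equation}\label{uj}
u_j=(iD^\alpha)^ju+\text{finitely many multilinear terms with symbols }O(\mu_1^{j\alpha-2\sigma}).
\end{equation}
For $j\ge1$ write $f_j=2|u|^2u_j+u^2\bar u_j+F_j$, so that $F_j$ contains only $u_0,\dots,u_{j-1}$ and their conjugates.

Differentiate \eqref{gal} $n$ times in $t$, pair with $D^{-2\beta}u_{n+1}$, and take real parts. Since $u_{n+1}$ has mean zero, this gives $\frac d{dt}\|D^\sigma u_n\|^2=2\nu\Re\int f_n\bar u_{n+1}$. Hence
\[
E=\|D^\sigma u_n\|^2-\nu\int\big(2|u|^2|u_n|^2+\Re(u^2\bar u_n^2)+2\Re(F_n\bar u_n)\big)dx
\]
satisfies
\[
\frac{dE}{dt}=-\nu\int\big(2|u_n|^2\partial_t|u|^2+\Re(\bar u_n^2\partial_t(u^2))+2\Re(\bar u_n\partial_tF_n)\big)dx.
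\]
Each term has four factors and $2n+1$ time derivatives, with at most $n$ on each factor. By \eqref{uj} it is a sum of forms with symbols
\[
\les\mu_1^{n\alpha}\mu_2^{n\alpha}\mu_3^\alpha\le\mu_1^r\mu_2^r\mu_3^{2\beta}.
\]
Since $\|\langle D\rangle^{2\beta}u\|_\A\les R$, we obtain $|dE/dt|\les_R\|u\|_{H^r}^2$. By Gronwall's lemma, it remains to show that $E+C(R)\sim_R1+\|u\|_{H^r}^2$ for a suitable $C(R)$.

The integral in $E$ is $O_R(\|u\|_{H^{n\alpha}}^2)$. If $\sigma>0$, the equivalence follows from \eqref{uj} and interpolation with $\|u\|\le R$.

Now let $\sigma=0$ and $\nu=-1$. The upper bound is as before. The first two terms of the integrand have a nonnegative sum, and the symbols in $F_n$ are $O(\mu_1^{r-\alpha}\mu_2^\alpha)$. Thus
\[
E\ge\|u_n\|^2-C\|u\|_{H^{r-\alpha}}\|u\|_{H^r}.
\]
For $0\le j<n$ put $\rho=(n-j)\alpha$ and $g=D^\rho u_j$. The equation gives $D^{\rho-\alpha}u_{j+1}=i(g+\Pi_KD^\rho f_j)$. By the mean value theorem and \eqref{uj}, the difference $D^\rho f_j-2|u|^2g-u^2\bar g$ has symbols $O(\mu_1^{r-1}\mu_2^\alpha)$. Its $L^2$ norm is therefore $O_R(\|u\|_{H^{r-1}})$. Pairing with $g$, and using $2|u|^2|g|^2+\Re(u^2\bar g^2)\ge0$, we find
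\[
\|D^\rho u_j\|\le\|D^{\rho-\alpha}u_{j+1}\|+C\|u\|_{H^{r-1}}.
\]
Adding these inequalities over $j$ gives $\|D^ru\|\le\|u_n\|+C\|u\|_{H^{r-1}}$. Interpolation completes the proof.
\end{proof}

\section{Estimates on differences}\label{sec6}

\subsection{The range $0<\beta\le\alpha/4$}
We keep the setting and notation of Section \ref{sec4}.

\begin{prop}\label{dif1}
Suppose that $u(0)$ and $v(0)$ have the same mean, and let $w=u-v$. If $T\le T_0(R)$, then $\|w\|_{L^\infty_TH^{-\beta}}\les\|w(0)\|_{H^{-\beta}}$.
\end{prop}

We use only the linear equation \eqref{diff} for $w$, so we may normalise $\|w\|_{L^\infty_TH^{-\beta}}=1$. Call $f$ \emph{$N$-admissible} if its spectrum lies in the support of the symbol of $P_N$ and
\[
\|f(t)\|+N^{-\alpha/2}\|\cL f(t)\|\les1.
\]
By Lemma \ref{mult}, the functions $N^sP_Nu$, $N^sP_Nv$ and $N^{-\beta}P_Nw$ are $N$-admissible. So is $N^{-2\beta}D^{2\beta}P_NU(t)\phi$ for $\phi\in\cH_N$ with $\|\phi\|=1$.

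For $N_i$-admissible $f_i$ and an interval $J\subset[0,T]$, let $\cQ_J$ denote $\int_J\int_\T f_1f_2f_3f_4\,dx\,dt$ with any two of the factors conjugated. Let $M=N_{(1)}\ge\dots\ge N_{(4)}$ be the $N_i$ in decreasing order. We call the interaction \emph{balanced} if $N_{(4)}>2^{-10}M$.

\begin{lem}\label{unb}
For an unbalanced interaction, $|\cQ_J|\les|J|^{1/2}M^{d+}(N_{(4)}/N_{(3)})^{1/2}$.
\end{lem}

\begin{proof}
Relabel the factors so that the integrand is $\cI_1$, and put $j=k_1-k_2$ and $j'=k_2-k_3$. Any two frequencies differ by at most $|j|+|j'|$, so $\max(|j|,|j'|)\ges M$. On the part where $\min(|j|,|j'|)\sim\ell\ge1$, the bound \eqref{res} gives $|\Omega|\ges\ell M^{\alpha-1}$.

Group the factors into two pairs whose frequencies differ by $O(\ell)$. Cauchy--Schwarz shows that Lemma \ref{ibp} applies with $X=\min(\ell,(\ell N_{(4)})^{1/2})$. If $N_{(4)}\ll N_{(3)}$, then both $|j|$ and $|j'|$ are $\ges N_{(3)}$. So in all cases $X\les\ell(N_{(4)}/N_{(3)})^{1/2}$. Apply Lemma \ref{ibp} and sum over dyadic $\ell$. The part with $jj'=0$ is $O(|J|)$, and it occurs only if $N_{(4)}\sim N_{(3)}$.
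\end{proof}

\begin{lem}\label{stru}
The functions $z=N^sP_Nu$ and $z=N^sP_Nv$ satisfy \eqref{L4} and \eqref{tr}.
\end{lem}

\begin{proof}
For bounded $N$ this is trivial. We treat $u$, and define $V$, $W$ and $U$ with $v$ replaced by $u$. Put $V'=\nu u_\lo v_\lo$, with the same convention. Decompose
\[
(\cL-W)z=F_0+F_1+F_2,\qquad F_0=N^s\big[P_ND^{2\beta}(Vu+V'\bar u)-WP_Nu\big].
\]
The remaining terms are Littlewood--Paley pieces with output frequency $N_4=N$, and with input frequencies $N_2\le N_1\le N_3$ such that $N_1>\eta N$. For these, $N_1\sim N_3\sim M$. Let $F_1$ collect the unbalanced pieces and $F_2$ the balanced ones. We test against $U(t)\phi$, where $\phi\in\cH_N$ and $\|\phi\|=1$.

The operator $P_ND^{2\beta}V-WP_N$ has matrix entries $O(|j|\lambda^{-1}|\hat V(j)|)$, supported at frequencies of size $N$. On the part $|j|\sim\ell$ we apply Lemma \ref{ibp} with $X=\ell/\lambda$ and $\Omega_0=\ell c$, measuring the two low-frequency factors in $\A$. For the term $V'\bar u$ we apply it with $X=N^{\alpha/2}$ and $\Omega_0=N^\alpha$. Hence
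\begin{equation}\label{F0}
\Big|\int_J\langle F_0,U\phi\rangle\,dt\Big|\les|J|^{1/2}\log N.
\end{equation}
By Lemma \ref{unb}, a piece of $F_1$ contributes at most
\[
N^{s+2\beta}M^{-2s}N_2^{-s}\,|J|^{1/2}M^{d+}(N_2/N)^{1/2}\les|J|^{1/2}M^{-\kappa+},
\]
and this is summable over the pieces.

For $F_2$, put $Y_N(J)=\lambda^{-1}\sum_{N'\sim N}\|N'^sP_{N'}u\|^4_{L^4(J\times\T)}$, which is additive in $J$. We use H\"older's inequality, \eqref{L4} for $U\phi$, and $\lambda N^{2\beta-2s}\le N^{-2\kappa}$. For $\zeta=U^{-1}z$, the three contributions together give
\begin{equation}\label{inc}
\|\Delta_J\zeta\|\les N^{0+}\big(|J|^{1/2}+N^{-2\kappa}Y_N(J)^{3/4}\big).
\end{equation}
Since also $\|\Delta_J\zeta\|\les1$, it follows that
\[
\|\Delta_J\zeta\|^4\les N^{0+}\big(|J|^2+N^{-8\kappa/3}Y_N(J)\big).
\]
Lemma \ref{chain} yields
\begin{equation}\label{boot}
\lambda^{-1}\|z\|_{L^4}^4\les N^{0+}\big(1+N^{-2\kappa}Y_N([0,T])\big).
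\end{equation}
Bernstein's inequality gives $Y_N([0,T])\les N$ for all $N$. Each application of \eqref{boot} lowers a positive exponent of growth by $\kappa$, until it reaches $0+$. After finitely many applications, $Y_N([0,T])\les N^{0+}$, which is \eqref{L4}. Now \eqref{inc} gives $\mathcal V_2\les N^{0+}$, and Lemma \ref{chain} gives \eqref{tr}.
\end{proof}

\begin{lem}\label{three}
Consider an unbalanced interaction with $N_2\le N_1\sim M$, in which $f_1$ is $N_1^sP_{N_1}u$ or $N_1^sP_{N_1}v$. Put $\mathfrak w=(N_1N_2)^{-s}(N_3N_4)^\beta$. Then $\mathfrak w|\cQ_J|\les|J|^{1/2}M^{-\kappa+}$.
\end{lem}

\begin{proof}
In this proof $\lambda=M^d$ and $c=M^{\alpha-1}$. We may assume that $N_3\le N_4$ and that $f_1$ comes from $u$. If $N_2\sim M$, then $\mathfrak w\les M^{-2\kappa}\lambda^{-1}$ and Lemma \ref{unb} suffices. Otherwise $N_4\sim M$. With $L=\max(N_2,N_3)$, the inequality $2\beta\le1-d$ gives
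\begin{equation}\label{wt}
\mathfrak w\les M^{-\kappa}\lambda^{-1/2}L^{-d/2}(L/N_2)^{1/2}.
\end{equation}
If $L\sim M$, Lemma \ref{unb} again suffices. So let $L\ll M$. If $f_1$ and $f_4$ are both conjugated or both unconjugated, apply Lemma \ref{ibp} with $\Omega_0=M^\alpha$ and $X=(N_2L)^{1/2}$. By \eqref{wt} the result is $\les|J|^{1/2}M^{-\kappa}(L/M)^{1-d/2}$.

In the remaining case $f_1,f_4$ have opposite conjugations, and so do $f_2,f_3$. Let $k_i$ be the frequency of $f_i$ and put $j=k_1-k_4$, so that $|k_2-k_3|=|j|$. Decompose with smooth cutoffs $m(j)$ into a piece $|j|\le2\ell$ with $\ell=\lambda$, and pieces $\ell/2\le|j|\le2\ell$ with $\ell=2^n\lambda\les L$, $n\ge1$. On a nonempty piece, either $N_2\sim L$ or $L\les\ell$. So \eqref{sq} gives
\begin{equation}\label{sq2}
\|\Sq_\ell f_2\|_{L^\infty}\les(\ell N_2/L)^{1/2}.
\end{equation}

We first separate variables. The cutoff $m$ is a superposition of exponentials $e^{ix_1j}$ with bounded total mass. For $\ell>\lambda$ put $y=\omega(k_2)-\omega(k_3)$. Then $|y|\ll\ell c$, and up to sign the resonance function is $\omega(k_1)-\omega(k_1-j)\pm y$. After inserting cutoffs equal to $1$ on the relevant frequencies, $\ell c\,m/\Omega$ is a smooth compactly supported function of $(j/\ell,k_1/M,y/(\ell c))$, with uniform bounds. By Fourier inversion it is a superposition of exponentials $e^{i(x_1j+x_2k_1+\tau y)}$ with bounded total mass. Such an exponential translates $f_1$ and $f_4$ and applies $e^{i\tau D^\alpha}$ to $f_2$ and $f_3$. These operations preserve admissibility.

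Only neighbouring frequency intervals of length $\ell$ interact in the product of $f_2$ and $f_3$. We restrict to these before expanding the symbol, and bound their sum pointwise by $C\Sq_\ell f_2\,\Sq_\ell f_3$. By \eqref{wt} and \eqref{sq2}, for either symbol $m$ or $\ell c\,m/\Omega$, the form multiplied by $\mathfrak w$ is bounded by a time-independent average of expressions
\begin{equation}\label{core}
M^{-\kappa}L^{-d/2}(\ell/\lambda)^{1/2}\int_\T|f_1|\,|f_4|\,\Sq_\ell f_3\,dx,
\end{equation}
in which the $f_i$ have been modified as above. The same holds with any one $f_i$ replaced by $N_i^{-\alpha/2}\cL f_i$.

Lemma \ref{stru} gives
\begin{equation}\label{trf}
\|f_1\Sq_\ell f_3\|_{L^2_{t,x}}+M^{-\alpha/2}\|(\cL f_1)\Sq_\ell f_3\|_{L^2_{t,x}}\les M^{0+}L^{d/2}(\ell/\lambda)^{1/2}.
\end{equation}
For the second term we have used that $P_{N_1}$ annihilates the cubic term formed from $P_{\le N_1/16}u$, so that
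\[
|\cL f_1|\les M^{s+2\beta}\sum_{M'\ges M}\cK_M*|P_{M'}u|.
\]

For $\ell=\lambda$, integrate \eqref{core} over $J$ and use \eqref{trf} and $\|f_4\|_{L^2(J\times\T)}\les|J|^{1/2}$. This gives the claim for that piece.

For $\ell>\lambda$ we use \eqref{nf}. By \eqref{sq}, the expression \eqref{core} is always $\les X:=M^{-\kappa}\lambda^{-1/2}L^{-d/2}\ell$. As in Lemma \ref{ibp}, the boundary terms may be replaced by
\[
|J|^{1/2}X(\ell c)^{-1/2}\les|J|^{1/2}M^{-\kappa},
\]
where we used $\ell L^{-d}\les L^{1-d}\le c\lambda$. The terms containing $\cL f_2$ or $\cL f_3$ are
\[
\les|J|\,\frac{XL^{1-d}}{\ell c}=|J|M^{-\kappa}(L/M)^{1-3d/2}.
\]
By \eqref{core} and \eqref{trf}, the terms containing $\cL f_1$ or $\cL f_4$ are
\[
\les\frac{M^{\alpha/2}}{\ell c}\cdot\frac\ell\lambda\,|J|^{1/2}M^{-\kappa+}=|J|^{1/2}M^{-\kappa+}.
\]
There are $O(\log M)$ values of $\ell$, so the proof is complete.
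\end{proof}

\begin{lem}\label{strw}
The function $z=N^{-\beta}P_Nw$ satisfies \eqref{L4}.
\end{lem}

\begin{proof}
Now build $V$, $V'$, $W$ and $U$ from both $u$ and $v$. By \eqref{diff}, $(\cL-W)z=F_0+F_1+F_2$, where
\[
F_0=N^{-\beta}\big[P_ND^{2\beta}(Vw+V'\bar w)-WP_Nw\big].
\]
The proof of \eqref{F0} applies to this term unchanged. In the other pieces, let $N_2\le N_1$ be the frequencies of the two factors taken from $u,v$, let $N_3$ be that of $w$, and let $N_4=N$. Then $N_1>\eta N$, so $N_1\sim M$. Testing such a piece against $U\phi$ gives $\pm\mathfrak w\cQ_J$. By Lemma \ref{three}, the unbalanced part $F_1$ contributes $O(|J|^{1/2})$.

For the balanced part $F_2$, use Lemma \ref{stru} for the factors from $u,v$. With $Y_N(J)=\lambda^{-1}\sum_{N'\sim N}\|N'^{-\beta}P_{N'}w\|^4_{L^4(J\times\T)}$ we obtain
\[
\|\Delta_J\zeta\|\les N^{0+}\big(|J|^{1/2}+N^{-2\kappa}Y_N(J)^{1/4}\big).
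\]
Lemma \ref{chain} again gives \eqref{boot}, and we iterate as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dif1}]
The mean of $w$ stays zero. Since $a$ is real, \eqref{diff} gives
\[
\|D^{-\beta}w(t)\|^2-\|D^{-\beta}w(0)\|^2=2\nu\Im\int_0^t\int_\T uv\bar w^2\,dx\,dt'.
\]
Decompose dyadically. Let $N_2\le N_1$ be the frequencies of $u,v$, and let $N_3,N_4$ be those of $w$. Fix a large $N_0$. The pieces with $M\le N_0$ contribute at most $C(N_0)T$.

Suppose that $M>N_0$ and $N_1>\eta M$. An unbalanced piece is $O(M^{-\kappa+})$ by Lemma \ref{three}. A balanced piece is $O(M^{2\beta-2s+d+})=O(M^{-2\kappa+})$ by H\"older's inequality and Lemmas \ref{stru} and \ref{strw}. The sum of these pieces is $O(N_0^{-\kappa/2})$.

The remaining pieces add up to $\cI_m(u,w,v,w)$, where $m$ is bounded and is supported in
\[
|k_1|,|k_3|\ll|k_2|\sim|k_4|,\qquad|k_2|\ges N_0.
\]
There $|\Omega|\ges|k_2|^\alpha$. Apply \eqref{nf}, measuring $u,v$ in $\A$. The boundary terms are $O(N_0^{2\beta-\alpha})$. The other terms are $O(T)$, because $|k_2|^{2\beta-\alpha}\les|k_2|^{-\beta}|k_4|^{-\beta}$ and $\|aw+b\bar w\|_{H^{-\beta}}\les1$.

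In view of the normalisation of $w$, we have shown that
\[
1\les\|w(0)\|_{H^{-\beta}}^2+C(N_0)T+N_0^{-\kappa/2}+N_0^{2\beta-\alpha}.
\]
Choose $N_0$ large and then $T_0$ small.
\end{proof}

\subsection{The range $\beta>\alpha/4$}

\begin{prop}\label{dif2}
Let $\beta,\nu$ be as in {\rm(ii)} or {\rm(iii)}, and let $s_0>2\beta+\frac12$. Suppose that $u,v$ both solve \eqref{eq}, or both solve \eqref{gal} with the same $K$. If their $L^\infty([0,T];H^{s_0})$ norms are at most $R$, with $T\le1$, then
\[
\|u-v\|_{L^\infty_TH^\sigma}\les_R\|u(0)-v(0)\|_{H^\sigma}.
\]
\end{prop}

\begin{proof}
Put $w=u-v$ and
\[
Q=\|D^\sigma w\|^2-\nu\int\big(a|w|^2+\Re(b\bar w^2)\big)dx.
\]
Pairing \eqref{diff}, or its Galerkin version, with $D^{-2\beta}\partial_tw$ and taking real parts gives
\[
\frac{dQ}{dt}=-\nu\int\big(|w|^2\partial_ta+\Re(\bar w^2\partial_tb)\big)dx.
\]
This computation is valid at the given regularity. Indeed, $u,v\in L^\infty H^{s_0}\cap W^{1,\infty}H^{s_0-\alpha}$, and $\beta>\alpha/4$ implies $s_0>\alpha-\beta\ge\alpha/2$. Thus every pairing is defined, and the product rule follows by frequency truncation.

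By Lemma \ref{mult}, $\partial_ta$ and $\partial_tb$ are bounded in $H^{s_0-\alpha}$. Since $\alpha-s_0<2\sigma-\frac12\le\sigma$, the same lemma bounds $|w|^2$ and $\bar w^2$ in $H^{\alpha-s_0}$ by $C\|w\|_{H^\sigma}^2$. Hence $|dQ/dt|\les_R\|w\|_{H^\sigma}^2$. Directly from \eqref{diff}, we also have $|\frac d{dt}\|w\|_{H^{-\beta}}^2|\les_R\|w\|^2$.

Finally, $Q+C(R)\|w\|_{H^{-\beta}}^2\sim_R\|w\|_{H^\sigma}^2$ for a suitable $C(R)$. For $\sigma>0$ this follows by interpolation. For $\sigma=0$ and $\nu=-1$ it follows from $|b|\le a$. Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}

For $\beta=0$ the theorem follows by contraction in the algebra $H^s$, so let $\beta>0$.

\begin{proof}[Proof of unconditional uniqueness]
A solution is weakly continuous in $H^s$, so its $L^\infty H^s$ bound holds at every time. By Proposition \ref{dif1} or \ref{dif2}, two solutions which agree at some time agree on a subsequent interval whose length depends only on these bounds. Finitely many such intervals cover $[0,T]$.
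\end{proof}

\begin{proof}[Proof of uniform bounds for the Galerkin solutions]
We show that for each $R\ge1$ there is $T=T(R)>0$ with the following two properties. First, the solutions of \eqref{gal} with $\|\phi\|_{H^s}\le R$ are bounded in $L^\infty_TH^s$, uniformly in $K$. Second,
\begin{equation}\label{tail}
\|(1-\Pi_n)u\|_{L^\infty_TH^s}\to0\quad\text{as }n\to\infty,
\end{equation}
uniformly in $K$ and for $\phi$ in any relatively compact subset of that ball.

In case (i), Proposition \ref{apr1} with $n=1$ and a continuity argument give $\|u\|_{L^\infty_TH^s}\le2R$. Since $\|(1-\Pi_n)u\|_{H^s}^2\le2\|u\|_{(n)}^2$, and $\|\phi\|_{(n)}\to0$ uniformly on compact sets, the same proposition gives \eqref{tail}.

In cases (ii) and (iii), fix $s_0\in(2\beta+\frac12,s)$, and take $r\ge s+1$ as in Proposition \ref{apr2}. For fixed $K$ and dyadic $N$, let $u^N$ solve \eqref{gal} with datum $\Pi_N\phi$. Thus $u^N=u$ for $N\ge K$. Put $u^{1/2}=0$, $\phi_1=\Pi_1\phi$, and $\phi_M=(\Pi_M-\Pi_{M/2})\phi$ for $M\ge2$. Define
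\[
\gamma_N=N^{-1}+\sum_M\min\Big(\frac MN,\frac NM\Big)\|\phi_M\|_{H^s}.
\]
Suppose that all the $u^N$ have $H^{s_0}$ norm at most $2R$ on $[0,T]$, with $T\le1$. Propositions \ref{dif2} and \ref{apr2} give
\[
\|u^N-u^{N/2}\|_{L^\infty_TH^\sigma}\les_RN^{\sigma-s}\gamma_N,\qquad\|u^N-u^{N/2}\|_{L^\infty_TH^r}\les_RN^{r-s}\gamma_N.
\]
Both $s-\sigma$ and $r-s$ exceed $\frac12$. Summing the differences, we find
\[
\sup_N\|P_Mu^N\|_{L^\infty_TH^s}\les_R\sum_{N'}\min\Big(\frac M{N'},\frac{N'}M\Big)^{1/2}\gamma_{N'}.
\]
The right-hand side is bounded in $\ell^2_M$ by $C(R)$, and its tails tend to zero uniformly for $\phi$ in a relatively compact set. This gives the $H^s$ bound and \eqref{tail}.

It also gives $\|\partial_tu^N\|_{H^{s-\alpha}}\le C(R)$. By interpolation, $\|u^N(t)-u^N(0)\|_{H^{s_0}}\le C(R)t^\vartheta$ for some $\vartheta>0$. Choose $T(R)$ so that this is at most $R/2$ on $[0,T(R)]$. There are only finitely many distinct $u^N$, so a continuity argument justifies the assumed $H^{s_0}$ bound on this interval.
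\end{proof}

\begin{proof}[Proof of existence and continuous dependence]
Let $\mathcal C$ be a compact subset of the ball of radius $R$ in $H^s$. The data $\Pi_Ku_0$, with $u_0\in\mathcal C$ and $K\ge1$, form a relatively compact set. The corresponding Galerkin solutions are bounded in $L^\infty_TH^s\cap W^{1,\infty}_TH^{s-\alpha}$ and satisfy \eqref{tail}. By the Arzel\`a--Ascoli theorem, their closure $\mathcal S$ in $C([0,T];H^s)$ is compact.

For fixed $u_0$, any limit point as $K\to\infty$ solves \eqref{eq}, because the cubic map is continuous on $H^s$. This proves existence, and shows that $\mathcal S$ contains the solution of every datum in $\mathcal C$.

If $u_0^n\to u_0$ in $H^s$, take $\mathcal C=\{u_0\}\cup\{u_0^n:n\ge1\}$. The corresponding solutions lie in $\mathcal S$, and each of their limit points is a solution with datum $u_0$. By uniqueness, the whole sequence converges to that solution in $C([0,T];H^s)$.
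\end{proof}

\end{document}
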